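\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dF}{d_{\mathcal{F}}}
\newcommand{\LX}{\pounds_{X}}

\begin{document}

\title[Lagrangians in the singular locus]{A short proof of the normal form around Lagrangians in the singular locus of a log-symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens and Zambon found a normal form for a log-symplectic structure around a Lagrangian submanifold of its singular locus, and built the deformation theory of such Lagrangians on it. We prove their normal form by a single Moser argument in an ordinary tubular neighborhood. The proof needs no normal form around the singular locus, no foliated neighborhood theorem and no computation of Poisson cohomology. In the resulting coordinates, the deformation equation amounts to two Poisson brackets. We also include complete proofs of the consequences for deformations constrained to the singular locus and for unobstructedness.
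\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Weinstein's Lagrangian neighborhood theorem \cite{We} has a short proof. One places the given symplectic form and its model on the same tubular neighborhood, finds a primitive of their difference that vanishes along the Lagrangian, and applies Moser's method \cite{Mo}.

A Poisson manifold $(M^{2n},\Pi)$ is \emph{log-symplectic} if $\wedge^n\Pi$ vanishes transversely. Its zero set $Z$ is the \emph{singular locus}. The inverse of $\Pi$ is a two-form $\omega$ with a logarithmic pole along $Z$, and Moser's method has long been available for such forms \cite{NT,GMP,MO}. Kirchhoff-Lukat \cite{KL} used it to treat Lagrangians transverse to $Z$. There are also Lagrangian neighborhood theorems for symplectic Lie algebroids \cite{Sm,LLSS}, again under a transversality assumption.

For a Lagrangian $L^n$ \emph{contained} in $Z$, the form $\omega$ has no pullback to $L$, and Geudens and Zambon \cite{GZ} reach their normal form by another route. They first prove a neighborhood theorem for $L$ inside $Z$, using a leafwise exponential map, a foliated Poincar\'e lemma and a foliated Moser lemma \cite[\S1.2]{GZ}. They combine it with the normal form around $Z$ from \cite{GMP}, which rests on a second Moser argument. They then analyze the Poisson vector fields on the cotangent bundle of a foliation \cite[\S2]{GZ} to find a good representative of the modular class, and apply the normal form around $Z$ again to pass to that representative.

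The purpose of this note is to show that \emph{Weinstein's short argument also works for Lagrangians inside the singular locus}. Write $\omega=\Theta\wedge\frac{dt}{t}+\beta$, where $t$ is a defining function of $Z$ and $\Theta,\beta$ are smooth and closed. Unlike $\omega$, the forms $\Theta$ and $\beta$ can be pulled back to $L$, and their pullbacks are exactly the data that define the model. The ordinary Poincar\'e lemma, applied to each of them, then supplies the primitive that Moser's method requires.

\medskip
\textbf{Summary of results.}
Throughout, $(M^{2n},\Pi)$ is an orientable log-symplectic manifold and $L^n\subset Z$ is an embedded Lagrangian submanifold. Nothing is assumed compact unless we say so. The symplectic leaves of $Z$ cut out a codimension-one foliation $\cF$ on $L$. Let $\omega_Z$ be their symplectic form, and let $V$ be a modular vector field. The model depends on two objects (see \S\ref{subsec:data}):
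\begin{itemize}
\item[a)] a vector field $X$ on $L$ such that $V|_L-X$ is tangent to the symplectic leaves; it preserves $\cF$ and is transverse to it;
\item[b)] the closed foliated one-form $\gamma=\omega_Z(\,\cdot\,,V|_L-X)\in\Omega^1(\cF)$.
\end{itemize}
On $T^*\cF$ we have the Poisson structure $\Pi_{can}$, whose leaves are the cotangent bundles of the leaves of $\cF$, the cotangent lift $V_{lift}$ of $X$, and the generator $V_{vert}$ of fiberwise translation by $\gamma$. The main theorem is the following.

\begin{thmx}[\cite{GZ}]\label{thm:A}
There is a Poisson diffeomorphism, equal to the identity on $L$, between a neighborhood of $L$ in $(M,\Pi)$ and a neighborhood $U$ of the zero section in $T^*\cF\times\RR$, equipped with
\[
\Pi_0=(V_{vert}+V_{lift})\wedge t\partial_t+\Pi_{can}.
\]
Here $t$ is the coordinate on $\RR$.
\end{thmx}

Submanifolds $\mathcal{C}^1$-close to $L$ are therefore graphs of pairs $(\alpha,f)\in\Omega^1(\cF)\times C^\infty(L)$ with values in $U$. We write $\dF$ for the leafwise differential.

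\begin{thmx}[\cite{GZ}]\label{thm:B}
The graph of $(\alpha,f)$ is Lagrangian if and only if
\begin{equation}\label{eq:MC}
\dF\alpha=0,\qquad \dF f+f(\gamma-\LX\alpha)=0.
\end{equation}
This system is the Maurer-Cartan equation of a differential graded Lie algebra (DGLA).
\end{thmx}

In \cite[\S3]{GZ}, the system \eqref{eq:MC} is found by pushing $\Pi_0$ forward along fiberwise translations, and the DGLA is extracted from the $L_\infty$-algebra of Cattaneo and Felder \cite{CF}. We use coordinates that straighten $X$, in which \eqref{eq:MC} can be read off, and we check the DGLA axioms directly.

The other two theorems in the introduction of \cite{GZ} concern the solutions of \eqref{eq:MC}.

\begin{thmx}[\cite{GZ}]\label{thm:C}
Let $L$ be compact and connected.
\begin{enumerate}[i)]
\item If the leaves of $\cF$ are the fibers of a bundle $L\to S^1$ and $\gamma$ is exact on no leaf, then all $\mathcal{C}^1$-small Lagrangian deformations of $L$ lie in $Z$.
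\item If the leaves are dense, $\dim H^1(\cF)<\infty$ and $[\gamma]\neq0$ in $H^1(\cF)$, then all $\mathcal{C}^\infty$-small Lagrangian deformations of $L$ lie in $Z$.
\end{enumerate}
\end{thmx}

Put $\dF^\gamma=\dF+\gamma\wedge{}$, with cohomology $H^\bullet_\gamma(\cF)$. A \emph{first order deformation} is a pair $(\alpha,f)$ with $\dF\alpha=0$ and $\dF^\gamma f=0$. Let $\cZ_f=f^{-1}(0)$.

\begin{thmx}[\cite{GZ}]\label{thm:D}
Let $L$ be compact and connected. For a first order deformation $(\alpha,f)$, these three conditions are equivalent:
\begin{enumerate}[(1)]
\item $(\alpha,f)$ is the initial velocity of a smooth path of Lagrangian sections starting at $L$;
\item the Kuranishi class $[2f\LX\alpha]\in H^1_\gamma(\cF)$ is zero;
\item on $L\setminus\cZ_f$, the foliated form $\alpha$ is the restriction of a closed one-form.
\end{enumerate}
\end{thmx}

Our contribution is the proof of Theorem \ref{thm:A}, together with the shorter derivation of Theorem \ref{thm:B}. The proofs of Theorems \ref{thm:C} and \ref{thm:D} are condensed versions of those in \cite{GZ}, included so that all four theorems are proved here. No result of \cite{GZ} is used. We do not revisit the examples and moduli spaces studied there.

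\medskip
\textbf{Organization of the paper.}
Theorem \ref{thm:A} is proved in \S\ref{sec:normal}, Theorem \ref{thm:B} in \S\ref{sec:alg}, and Theorems \ref{thm:C} and \ref{thm:D} in \S\ref{sec:geom}.

\section{Lagrangian submanifolds in the singular locus}\label{sec:normal}

After recalling some background, we pull back the two smooth components of $\omega$ to $L$ (Lemma \ref{lem:pullback}). We then invert the model (Lemma \ref{lem:model}) and find that its components have the same pullbacks. The normal form follows in \S\ref{subsec:proof}.

\subsection{Log-symplectic structures}\label{subsec:back}

We put $\Pi^\sharp\xi=\Pi(\xi,\cdot)$, and define the inverse $\omega$ of $\Pi$ on $M\setminus Z$ by $\iota_{\Pi^\sharp\xi}\,\omega=-\xi$. So for a frame $(e_i,f_i)$ with dual frame $(e^i,f^i)$, the inverse of $\sum e_i\wedge f_i$ is $\sum e^i\wedge f^i$.

Fix a volume form $\mu$. The function $t=\langle\mu,\wedge^n\Pi\rangle$ vanishes transversely along $Z$. Vector fields tangent to $Z$ are the sections of a vector bundle ${}^bTM$, and sections of $\wedge^\bullet\,{}^bT^*M$ are called $b$-forms. They are the expressions $a\wedge\frac{dt}{t}+c$ with $a$ and $c$ smooth forms. At $z\in Z$ we have
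\begin{equation}\label{eq:split}
{}^bT_z^*M=T_z^*Z\oplus\RR\,\tfrac{dt}{t},
\end{equation}
and $a,c$ enter only through their restrictions to $T_zZ$. In particular, the $n$-th power of a $b$-two-form at $z$ is $n\,a\wedge\frac{dt}{t}\wedge c^{n-1}$. So the form is nondegenerate at $z$ exactly when $T_zZ\cap\ker a$ is a hyperplane of $T_zZ$ on which $c$ is nondegenerate.

The only input we take from log-symplectic geometry is its basic description by $b$-forms \cite[Prop.~10, Rem.~13, Prop.~20]{GMP}; see also \cite[\S2.2]{MO}.

\smallskip
\emph{The form $\omega$ extends to a closed nondegenerate $b$-form on $M$. Near $Z$ it can be written as
\begin{equation}\label{eq:dec}
\omega=\Theta\wedge\frac{dt}{t}+\beta,
\end{equation}
with $\Theta$ and $\beta$ smooth and closed. The symplectic leaves in $Z$ have dimension $2n-2$, their tangent bundle is $K=TZ\cap\ker\Theta$, and their symplectic form is $\omega_Z=\beta|_K$.}
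\smallskip

The modular vector field $V$ of $\mu$ is defined by $\pounds_{\Pi^\sharp dg}\,\mu=V(g)\mu$ for $g\in C^\infty(M)$. Off $Z$, the form $\mu$ is a constant multiple of $t\omega^n$, and Hamiltonian flows preserve $\omega^n$. This gives the well-known formula $V=-\Pi^\sharp(dt/t)$. So $V$ is the section of ${}^bTM$ with $\iota_V\omega=dt/t$. Since $\frac{dt}{t}(V)=\omega(V,V)=0$, this equation reads $\Theta(V)\frac{dt}{t}+\iota_V\beta=\frac{dt}{t}$. By \eqref{eq:split},
\begin{equation}\label{eq:reeb}
\Theta(V)=1\quad\text{and}\quad(\iota_V\beta)|_{TZ}=0\qquad\text{along }Z.
\end{equation}

\subsection{The data attached to the Lagrangian}\label{subsec:data}

As in \cite{GZ}, a submanifold is \emph{Lagrangian} if at each of its points, its tangent space meets the tangent space of the symplectic leaf in a Lagrangian subspace. For $i\colon L^n\hookrightarrow Z$ this says that $T\cF=TL\cap K$ is a Lagrangian subbundle of $K|_L$. It has rank $n-1$, so the closed one-form
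\[
\theta=i^*\Theta
\]
vanishes nowhere and defines $\cF$.

Choose $X\in\mathfrak{X}(L)$ with $\theta(X)=1$. By \eqref{eq:reeb}, this is the same as asking that $V|_L-X$ lie in $K$. We have $\LX\theta=0$, so $X$ preserves $\cF$. Define $\gamma\in\Omega^1(\cF)$ by
\[
\gamma(v)=\omega_Z(v,V-X),\qquad v\in T\cF.
\]
From now on we identify foliated forms with forms on $L$ annihilated by $\iota_X$. In particular $T^*\cF\subset T^*L$. By Cartan's formula,
\begin{equation}\label{eq:d}
d\alpha=\dF\alpha+\theta\wedge\LX\alpha\qquad\text{for }\alpha\in\Omega^\bullet(\cF).
\end{equation}

\begin{lemma}\label{lem:pullback}
We have $i^*\beta=\theta\wedge\gamma$ and $\dF\gamma=0$.
\end{lemma}
\begin{proof}
Both two-forms vanish on $T\cF\times T\cF$. For $v\in T\cF$, equation \eqref{eq:reeb} gives $\gamma(v)=\beta(v,V-X)=\beta(X,v)$, so they also agree on $(X,v)$. Finally $\theta\wedge\dF\gamma=-d(i^*\beta)=0$.
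\end{proof}

\begin{remark}
Every pair $(X,\gamma)$ admitted in \cite{GZ} arises in this way. There, $Z$ is identified near $L$ with $(T^*\cF,\Pi_{can})$, and a pair is admitted if $V_{vert}+V_{lift}$ differs from $V|_Z$ by a Hamiltonian vector field. Replacing $\mu$ by $e^g\mu$ replaces $V$ by $V-\Pi^\sharp dg$, so after rescaling $\mu$ near $L$ the difference is zero. Along the zero section we then have $V-X=V_{vert}$, and $\omega_Z(v,V_{vert})=\gamma(v)$ for $v\in T\cF$. This remark serves only to compare the statements.
\end{remark}

\subsection{The local model}\label{subsec:model}

Flowing a chart of a leaf along $X$ gives local coordinates $(x,q_1,\dots,q_{n-1})$ on $L$ in which
\[
\theta=dx,\qquad X=\partial_x,\qquad\gamma=\sum\gamma_j\,dq_j .
\]
Let $y_j$ be the corresponding fiber coordinates on $T^*\cF$. Then $V_{lift}=\partial_x$, and
\begin{equation}\label{eq:coord}
\Pi_0=\Big(\partial_x+\sum\gamma_j\partial_{y_j}\Big)\wedge t\partial_t+\sum\partial_{q_j}\wedge\partial_{y_j}.
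\end{equation}
The tautological form of $T^*L$ restricts on $T^*\cF$ to $\lambda=\sum y_j\,dq_j$. We omit pullbacks along bundle projections from the notation.

\begin{lemma}\label{lem:model}
The inverse of $\Pi_0$ is the closed $b$-form
\[
\omega_0=\theta\wedge\frac{dt}{t}+\beta_0,\qquad\text{where }\beta_0=\theta\wedge\gamma-d\lambda .
\]
\end{lemma}
\begin{proof}
The coframe dual to the frame appearing in \eqref{eq:coord} is $dx$, $dt/t$, $dq_j$, $dy_j-\gamma_j\,dx$. So the inverse is $dx\wedge\frac{dt}{t}+\sum dq_j\wedge(dy_j-\gamma_j\,dx)=\omega_0$. The form $\beta_0$ is closed by Lemma \ref{lem:pullback}.
\end{proof}

For a torus with $\theta$ a multiple of an angle form and $\gamma=0$, this is the twisted cotangent model of Kiesenhofer and Miranda \cite{KM}.

\subsection{The normal form}\label{subsec:proof}

We recall the relative Poincar\'e lemma. \emph{On a fiberwise star-shaped neighborhood of the zero section of a vector bundle, a closed form $\eta$ whose pullback to the zero section is zero has a primitive vanishing at every point of the zero section.} Such a primitive is $\int_0^1m_r^*(\iota_{\mathcal{E}}\eta)\frac{dr}{r}$, where $m_r$ is multiplication by $r$ and $\mathcal{E}$ is the Euler vector field.

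\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1: a tubular neighborhood.}
Let $N$ be any complement of $T\cF$ in $K|_L$. It is also a complement of $TL$ in $TZ|_L$. As $T\cF$ is Lagrangian, the map $w\mapsto\omega_Z(\cdot,w)$ identifies $N$ with $T^*\cF$. Take a tubular neighborhood of $L$ in $Z$ whose vertical derivative along $L$ is this identification, and a tubular neighborhood of $Z$ in $M$ with normal coordinate $t$. Together they identify a neighborhood of $L$ in $M$ with a fiberwise star-shaped neighborhood of the zero section in $T^*\cF\times\RR$, compatibly with $t$. By construction,
\begin{equation}\label{eq:pairing}
\beta(v,w)=\langle w,v\rangle=\beta_0(v,w)\qquad\text{for }v\in T\cF,\ w\in N=T^*\cF .
\end{equation}

\emph{Step 2: a primitive.}
The closed forms $\Theta-\theta$ and $\beta-\beta_0$ pull back to zero on $L$, the second one by Lemma \ref{lem:pullback}. So $\Theta-\theta=dh$ and $\beta-\beta_0=d\sigma$, with $h$ and $\sigma$ vanishing at all points of $L$. Hence
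\[
\omega-\omega_0=d\kappa,\qquad\kappa=h\,\frac{dt}{t}+\sigma,
\]
and the $b$-form $\kappa$ vanishes at all points of $L$.

\emph{Step 3: nondegeneracy.}
For $s\in[0,1]$, put $\omega_s=(1-s)\omega_0+s\omega$ and $\beta_s=(1-s)\beta_0+s\beta$. At a point of $L$, the forms $\Theta$ and $\theta$ agree on $TZ=TL\oplus N$, so $\omega_s=\Theta\wedge\frac{dt}{t}+\beta_s$ there. By \eqref{eq:pairing}, the matrix of $\beta_s$ on $K=T\cF\oplus N$ in dual bases is
\[
\begin{pmatrix}0&I\\-I&*\end{pmatrix},
\]
which is invertible. By the criterion in \S\ref{subsec:back}, all the $\omega_s$ are nondegenerate along $L$. Since $[0,1]$ is compact, they are nondegenerate on a common neighborhood of $L$.

\emph{Step 4: the flow.}
Define sections $Y_s$ of the $b$-tangent bundle by $\iota_{Y_s}\omega_s=-\kappa$. These are smooth vector fields, tangent to $Z$ and zero on $L$. So their flow $\phi_s$ exists up to time $1$ on a neighborhood $U$ of $L$, fixes $L$ pointwise, and preserves $Z$ and its complement. On $U\setminus Z$,
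\[
\frac{d}{ds}\phi_s^*\omega_s=\phi_s^*\big(d\iota_{Y_s}\omega_s+d\kappa\big)=0 .
\]
Thus $\phi_1^*\omega=\omega_0$. So $\phi_1$ carries $\Pi_0$ to $\Pi$ on $U\setminus Z$, and by continuity on all of $U$.
\end{proof}

\section{Deformations of the Lagrangian: algebraic aspects}\label{sec:alg}

The two propositions of this section together form Theorem \ref{thm:B}.

\subsection{The deformation equation}

\begin{prop}\label{prop:eq}
The graph $G$ of $(\alpha,f)$ is Lagrangian for $\Pi_0$ if and only if \eqref{eq:MC} holds.
\end{prop}
\begin{proof}
Let $\cO$ be the symplectic leaf through a point of $G$. The space $TG\cap T\cO$ has at most half the dimension of $\cO$. This is clear where $t\neq0$. Where $t=0$, it holds because $TG\cap T\cO$ projects injectively into $T\cF$. So, as noted in \cite[\S3.1]{GZ}, this space is Lagrangian exactly when it is coisotropic. Its symplectic orthogonal in $T\cO$ is the image under $\Pi_0^\sharp$ of the annihilator of $TG$. Hence $G$ is Lagrangian exactly when the Poisson brackets of its local defining functions vanish on $G$.

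Write $\alpha=\sum\alpha_j\,dq_j$, and take the defining functions $u_j=y_j-\alpha_j$ and $u=t-f$. By \eqref{eq:coord},
\[
\{u_j,u_k\}=\partial_{q_j}\alpha_k-\partial_{q_k}\alpha_j,\qquad
\{u_j,u\}=\partial_{q_j}f+t\,(\gamma_j-\partial_x\alpha_j).
\]
On $G$ we have $t=f$, and these are the components of the left-hand sides of \eqref{eq:MC}.
\end{proof}

\begin{remark}
Where $f\neq0$, formula \eqref{eq:d} turns \eqref{eq:MC} into the single equation
\[
d\big(\alpha+\log|f|\,\theta\big)=\theta\wedge\gamma .
\]
It is unchanged when a closed one-form is added to $\alpha+\log|f|\,\theta$. This explains why closed one-forms on $L\setminus\cZ_f$ appear in Theorem \ref{thm:D}.
\end{remark}

\subsection{The DGLA}

The following is the DGLA of \cite[\S3.2]{GZ}, where its semidirect product structure is also pointed out.

\begin{prop}\label{prop:dgla}
The spaces $\mathfrak{g}^k=\Omega^k(\cF)\oplus\Omega^{k-1}(\cF)$ form a DGLA under
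\begin{align*}
\delta(\alpha,\epsilon)&=(-\dF\alpha,\,-\dF^\gamma\epsilon),\\
[(\alpha,\epsilon),(\alpha',\epsilon')]&=\big(0,\ \LX\alpha\wedge\epsilon'-(-1)^{kl}\LX\alpha'\wedge\epsilon\big),
\end{align*}
where $(\alpha,\epsilon)\in\mathfrak{g}^k$ and $(\alpha',\epsilon')\in\mathfrak{g}^l$. Its Maurer-Cartan equation is \eqref{eq:MC}.
\end{prop}
\begin{proof}
We have $\delta^2=0$ because $\dF\gamma=0$. The operators $\epsilon\mapsto\LX\alpha\wedge\epsilon$ commute in the graded sense, so they define a representation of the abelian graded Lie algebra $\Omega^\bullet(\cF)$ on $\Omega^{\bullet-1}(\cF)$. Since $\LX$ commutes with $\dF$,
\[
\dF^\gamma(\LX\alpha\wedge\epsilon)=\LX(\dF\alpha)\wedge\epsilon+(-1)^k\LX\alpha\wedge\dF^\gamma\epsilon .
\]
So the representation is compatible with the differentials, and $\mathfrak{g}$ is the associated semidirect product. For $A=(\alpha,f)\in\mathfrak{g}^1$ we have $[A,A]=(0,2f\LX\alpha)$, and therefore
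\[
\delta A+\tfrac12[A,A]=\big(-\dF\alpha,\ -\dF^\gamma f+f\LX\alpha\big).\qedhere
\]
\end{proof}

For a first order deformation $A$, the Kuranishi class is by definition the cohomology class of $[A,A]$. This is the class appearing in Theorem \ref{thm:D}.

\section{Deformations of the Lagrangian: geometric aspects}\label{sec:geom}

In this section $L$ is compact and connected. We prove Theorems \ref{thm:C} and \ref{thm:D}, following the ideas of \cite[\S3.3, \S4.1, \S4.2]{GZ}.

\subsection{Leafwise primitives}\label{subsec:prim}

\begin{lemma}\label{lem:zero}
Suppose $\dF f+f\eta=0$ with $\eta\in\Omega^1(\cF)$. Then $\cZ_f$ is a union of leaves, and $\eta=-\dF\log|f|$ on its complement.
\end{lemma}
\begin{proof}
Along a path in a leaf, $f$ solves a homogeneous linear ODE, so it vanishes everywhere or nowhere on the path. For the second claim, divide by $f$.
\end{proof}

We use a classical dichotomy \cite[Thm.~9.3.13]{Co}. \emph{If a foliation of a compact connected manifold is defined by a nowhere vanishing closed one-form, then either all its leaves are dense, or they are the fibers of a bundle over $S^1$.}

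In the second case, let $\pi\colon L\to S^1$ be the bundle and $B$ its fiber. Cover $S^1$ by two open arcs $I$ whose closures are proper arcs, and fix trivializations $\pi^{-1}(\bar I)=\bar I\times B$. Choose smooth loops $c_1,\dots,c_m$ forming a basis of $H_1(B;\RR)$, and closed one-forms $e_1,\dots,e_m$ on $B$ with $\int_{c_j}e_k=\delta_{jk}$. Over $\bar I$, a closed foliated one-form $\eta$ is a family of closed forms $\eta_x$ on $B$, with periods
\[
P_\eta^j(x)=\int_{c_j}\eta_x .
\]
The map $P_\eta\colon\bar I\to\RR^m$ is smooth, and $P_\eta(x)=0$ exactly when $\eta_x$ is exact.

\begin{lemma}\label{lem:prim}
In the fibration case, let $\eta\in\Omega^1(\cF)$ be closed. There is $h\in C^\infty(L)$ such that $\dF h=\eta$ on each leaf on which $\eta$ is exact.
\end{lemma}
\begin{proof}
For $x\in I$, the form $\eta_x-\sum_jP^j_\eta(x)e_j$ is exact. Let $h_I(x,\cdot)$ be its primitive vanishing at a fixed point of $B$. The function $h_I$ is smooth on $I\times B$, since locally it is an integral along a fixed path followed by a segment in a chart. If $\eta_x$ is exact, then $h_I(x,\cdot)$ is a primitive of $\eta_x$. Take $h=\sum_I(\rho_I\circ\pi)h_I$, for a partition of unity $\rho_I$ subordinate to the two arcs.
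\end{proof}

\subsection{Deformations that remain in the singular locus}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $(\alpha,f)$ solve \eqref{eq:MC}. Then $\eta=\gamma-\LX\alpha$ is a closed foliated form and $\dF f+f\eta=0$. We must show that $f=0$ if $\alpha$ is small.

i) On each $\bar I$, the function $|P_\gamma|$ has a positive minimum, while $|P_\eta-P_\gamma|$ is bounded by a constant times $\|\alpha\|_{\mathcal{C}^1}$. So if $\alpha$ is $\mathcal{C}^1$-small, then $\eta$ is exact on no leaf, and $f=0$ by Lemma \ref{lem:zero}.

ii) Let $H$ be a finite dimensional complement of the exact forms in the Fr\'echet space $\Omega^1_{cl}(\cF)$ of closed foliated one-forms. The continuous linear bijection
\[
\big(C^\infty(L)/\ker\dF\big)\oplus H\to\Omega^1_{cl}(\cF),\qquad([g],\xi)\mapsto\dF g+\xi
\]
is a homeomorphism by the open mapping theorem. So the exact forms are a closed subspace, and $\eta$ is not exact if $\alpha$ is $\mathcal{C}^\infty$-small. By Lemma \ref{lem:zero}, $f$ then has a zero, hence vanishes on a leaf. That leaf is dense, so $f=0$.
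\end{proof}

\subsection{Unobstructedness}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $W=L\setminus\cZ_f$. By Lemma \ref{lem:zero}, $W$ is a union of leaves and $\gamma=-\dF f/f$ on $W$. The extensions of $\alpha$ to one-forms on $W$ are the forms $\alpha+h\theta$ with $h\in C^\infty(W)$, and \eqref{eq:d} gives
\[
d(\alpha+h\theta)=\theta\wedge(\LX\alpha-\dF h).
\]
So (3) says that $\LX\alpha$ is $\dF$-exact on $W$.

$(1)\Rightarrow(2)$. Let $(\alpha_s,f_s)$ be such a path, with Taylor expansion $f_s=sf+s^2g+\cdots$. The coefficient of $s^2$ in the second equation of \eqref{eq:MC} gives $f\LX\alpha=\dF^\gamma g$.

$(2)\Rightarrow(3)$. If $f\LX\alpha=\dF g+g\gamma$, then $\LX\alpha=\dF(g/f)$ on $W$.

$(3)\Rightarrow(1)$. There is a function $h$, smooth on all of $L$, with $\dF h=\LX\alpha$ on $W$. Indeed, if the leaves are dense then $W=\emptyset$ or $W=L$, and in the fibration case Lemma \ref{lem:prim} applies. Put $(\alpha_s,f_s)=(s\alpha,\,sfe^{sh})$. Then $\dF\alpha_s=0$ and
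\[
\dF f_s+f_s(\gamma-\LX\alpha_s)=se^{sh}\big(\dF^\gamma f+sf\,(\dF h-\LX\alpha)\big)=0 .
\]
This path starts at the zero section with velocity $(\alpha,f)$. Since $L$ is compact, it takes values in $U$ for small $s$.
\end{proof}

\end{document}
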